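# Quantum kinetic theory of degenerate plasmas in arbitrary states of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic models of light in plasmas describe the radiation by a mean field and a photon distribution, and are closed by factorizing light-matter correlators. In this work we replace that uncontrolled step by a kinetic theory with a proven error. Its variable is the electron Wigner function conditioned on the initial field amplitude, which is drawn from the Husimi distribution of the light. For nonrelativistic QED in a box with an ultraviolet cutoff, the theory reproduces the electron, photon and mixed correlators of $N$ electrons up to $O(1/N)$, for any state of light of bounded amplitude, however nonclassical. This rate is optimal and uniform in $\hbar$. For bright thermal or squeezed light the error is $N^{-1+o(1)}$. Back-reaction is retained and no rotating-wave approximation is made. We also prove that no closure in finitely many photon correlators is accurate in general. The usual photon kinetic equation is recovered at high frequency, up to an error set by shot-to-shot intensity fluctuations.

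## I. Introduction

Plasmas are often driven by light that is far from a coherent state. Broadband radiation drives wakefields and damps plasma waves, effects that are usually described by a photon kinetic equation coupled to the ponderomotive force [1,2]. Bright squeezed vacuum is now intense enough to drive strong-field processes in solids [3]. In both cases the field fluctuations can exceed the mean field.

Figueiredo, Mendonça and Terças [4] proposed a quantum kinetic theory for degenerate plasmas in such fields. They evolve the mean vector potential, a photon Wigner function and the fermion Wigner functions in the Hartree-Fock approximation. Their equations follow from the rotating-wave approximation and from factorizing all light-matter correlators. The error of these steps is not estimated.

Derivations with controlled errors exist in more restricted settings. The closest is that of Leopold [5], who obtained the fermionic Maxwell-Schrödinger equations from QED with extended charges. He proves trace-norm convergence at the rate $N^{-1/6}$, for nearly coherent light and Slater determinants with a semiclassical structure. For a fixed number of charges, the classical limit is known for general states without a rate [6], and with a rate for coherent states and their mixtures [7]. Quasi-classical limits admit general field states but have no back-reaction [8]. Without radiation, Wigner components converge at the rate $1/N$ for semiclassical determinants [9], and a rate $N^{-1/2}$ uniform in $\hbar$ was obtained with operator-valued empirical measures [10].

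Averaging over the Husimi distribution is also an established idea. It is used for quantum light in strong-field physics [11], where it has been tested numerically with back-action [12] and its limitations have been analyzed [13]. Its accuracy is known for systems of fixed dimension as $\hbar\to0$ [14,15]. To our knowledge, no error bound is available for many fermions acting back on light in an arbitrary state.

In this paper we prove such a bound. The error is $1/N$, which is smaller than the quantum diffraction terms of the kinetic equation. The proof combines the collective operators of Ref. [10], the use of kinetic momenta as in Ref. [7], and a comparison of the exact and kinetic evolutions through the coherent-state transform. We then use the bound to decide when a closure of the type of Ref. [4] is valid.

Section II defines the model. Section III gives the kinetic equations and the main result, and Sec. IV treats closures in photon correlators. Applications follow in Sec. V and conclusions in Sec. VI. The longer proofs are in the Appendices.

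## II. Basic formulation

### A. Field Hamiltonian

We consider $N$ electrons of mass $m_e$ on a neutralizing background, in a periodic box of side $2\pi L$. Lengths are measured in units of $L$, times in units of $1/\omega_p$, and energies in units of $m_eL^2\omega_p^2$. Planck's constant then becomes $\varepsilon=\hbar/(m_eL^2\omega_p)$. The minimal-coupling Hamiltonian is

$$
\hat H=\frac12\sum_{j}\hat v_j^2+\frac1N\sum_{j<l}V(x_j-x_l)+N\sum_{m=1}^M\omega_m\hat a_m^\dagger\hat a_m, \tag{1}
$$

$$
\hat v_j=p_j-\hat A(x_j),\qquad \hat A(x)=\sum_m u_m(x)(\hat a_m+\hat a_m^\dagger). \tag{2}
$$

Here $p=-i\varepsilon\nabla$, $[\hat a_m,\hat a_n^\dagger]=(\varepsilon/N)\delta_{mn}$, $\omega_m>0$, and states evolve with $e^{-i\hat Ht/\varepsilon}$. The potential $V=\sum_kV_ke^{ik\cdot x}$ is real and even. The mode functions $u_m$ are real and divergence free. Both contain only wavevectors $|k|\le\Lambda$.

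The QED Hamiltonian of Ref. [4], cut off at $\Lambda$, has $V_k=1/k^2$ for $k\neq0$. Its $u_m$ are transverse standing waves of mean square $1/(2\omega_m)$. Cavity modes are allowed as well. The electrons may carry an internal label, such as spin, on which $\hat H$ does not act. For a degenerate gas with $L$ of the order of the screening length, $\varepsilon\sim N^{-1/3}$.

### B. Initial states and correlators

The electrons start in a Slater determinant $\psi$ with occupied-state projector $P$. We set $\gamma_0=P/N$ and assume only that

$$
\operatorname{tr}(\gamma_0e^{|p|})\le c_0. \tag{3}
$$

This holds for a Fermi sea with bounded Fermi velocity. Mixtures of such determinants are covered by averaging over $\gamma_0$. The light starts in any state $\hat\varrho$, uncorrelated with the electrons.

We study the observables

$$
\hat O=\hat\zeta'\Big(\prod_{j=1}^re^{ik_j\cdot x_j}e^{i\xi_j\cdot p_j}\Big)\hat\zeta, \tag{4}
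$$

where each of $\hat\zeta,\hat\zeta'$ is $1$, some $\hat a_m$, or some $\hat a_m^\dagger$. We take $\Lambda$ large enough that $|k_j|,|\xi_j|\le\Lambda$.

Up to a phase, the product in Eq. (4) gives the Fourier components of the $r$-electron Wigner function. The class also contains the mean field and the matrix $\langle\hat a_m^\dagger\hat a_n\rangle$ that defines the photon Wigner function. It further includes the anomalous correlators $\langle\hat a_m\hat a_n\rangle$ and the mixed correlators that Ref. [4] factorizes.

### C. Phase-space description

Let $|\alpha\rangle$, $\alpha\in\mathbb C^M$, be the coherent states, with $\hat a_m|\alpha\rangle=\alpha_m|\alpha\rangle$. They resolve the identity with the measure $d\nu=(N/\pi\varepsilon)^Md^{2M}\alpha$. The Husimi average and its tail are

$$
\mathbb E F=\int F(\alpha)\langle\alpha|\hat\varrho|\alpha\rangle\,d\nu,\qquad
\delta_R^2=\mathbb E\big[(1+|\alpha|)^4\,\mathbf 1_{|\alpha|>R-1}\big]. \tag{5}
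$$

An amplitude $|\alpha|\sim1$ corresponds to about $N/\varepsilon$ photons, and changes the electron motion at leading order.

## III. Quantum kinetic equations

### A. Coupled kinetic equations

For each $\alpha$, let $\gamma(t;\alpha)$ and $a_m(t;\alpha)$ solve

$$
i\varepsilon\,\partial_t\gamma=\big[\tfrac12v^2+V*\rho,\gamma\big],\qquad
i\partial_ta_m=\omega_ma_m-\operatorname{tr}(u_m\cdot v\,\gamma), \tag{6}
$$

with $\gamma(0)=\gamma_0$ and $a(0)=\alpha$. Here $v=p-A$, $A=\sum_mu_m(a_m+\bar a_m)$, and $V*\rho=\sum_kV_k\rho_ke^{ik\cdot x}$ with $\rho_k=\operatorname{tr}(e^{-ik\cdot x}\gamma)$.

A contraction argument for the finitely many functions $a_m,\rho_k$ gives a unique local solution. The energy

$$
\tfrac12\operatorname{tr}(v^2\gamma)+\tfrac12\sum_kV_k|\rho_k|^2+\sum_m\omega_m|a_m|^2
$$

is conserved. The solution is therefore global, and $|a(t;\alpha)|\le C(1+|\alpha|)$.

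The Wigner transform $\mathcal W(x,p,t|\alpha)$ of $\gamma$ obeys $\partial_t\mathcal W+\mathcal K[\mathcal W,h]=0$, where $\mathcal K$ is the Moyal bracket and $h=\frac12(p-A)^2+V*\rho$. Its average satisfies

$$
\partial_t\,\mathbb E\mathcal W+\mathcal K[\mathbb E\mathcal W,\mathbb Eh]=-\mathbb E\,\mathcal K[\mathcal W-\mathbb E\mathcal W,\;h-\mathbb Eh]. \tag{7}
$$

Factorizing the light-matter correlators amounts to dropping the right-hand side. We retain it by solving Eq. (6) before averaging.

### B. Accuracy of the kinetic theory

The kinetic prediction for Eq. (4) is $\mathbb Eo$, with

$$
o(t;\alpha)=\zeta'(t;\alpha)\,\zeta(t;\alpha)\prod_{j=1}^r\operatorname{tr}\big[e^{ik_j\cdot x}e^{i\xi_j\cdot p}\gamma(t;\alpha)\big].
$$

Here $\zeta,\zeta'$ are the corresponding amplitudes $1$, $a_m$ or $\bar a_m$. Our main result, proved in Appendix A, is the following.

*Fix a time $\tau$ and an integer $r$. There is a constant $C$, depending only on $\tau,r,c_0,\Lambda,V$ and the modes, such that*

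$$
\big|\langle\hat O(t)\rangle-\mathbb E\,o(t;\alpha)\big|\le\frac{e^{C(R+\varepsilon R^2)}}{N}+C\delta_R \tag{8}
$$

*for every state of light, all $N\ge r$, $0<\varepsilon\le1$, $R\ge1$ and $0\le t\le\tau$.*

The state of light enters the bound only through $\delta_R$. Two cases are of particular interest.

1. For coherent states and cat states of bounded amplitude, $\delta_R$ is exponentially small in $N/\varepsilon$ at a fixed $R$. The same holds for every state with at most $cN/\varepsilon$ photons, including Fock states. The error is then $O(1/N)$.
2. For thermal or squeezed light with $\mathbb E|\alpha|^2$ bounded, $\delta_R\le Ce^{-cR^2}$. Choosing $R$ proportional to $\sqrt{\ln N}$ gives an error $N^{-1+o(1)}$ whenever $\varepsilon\to0$.

The rate $1/N$ cannot be improved. For a spinless Fermi sea $F$ at $t=0$ and $k\ne0$, the kinetic prediction for $e^{ik\cdot(x_1-x_2)}$ vanishes. The exact value is the exchange hole,

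$$
-\frac{\#\{n\in F:\,n+k\in F\}}{N(N-1)}\simeq-\frac1N .
$$

### C. Quantum and exchange corrections

The Moyal bracket differs from the Poisson bracket at order $\varepsilon^2\sim N^{-2/3}$. This is much larger than the error in Eq. (8), so the quantum diffraction terms of the kinetic equation are significant. A bound of order $N^{-1/6}$ or $N^{-1/2}$ could not establish this. The theorem of Ref. [5] is nevertheless not contained in ours, since it uses a stronger norm and holds in infinite space.

The left-hand side of Eq. (8) includes exchange and all Coulomb correlations. Their combined effect on these observables thus lies within the stated error. This conclusion is specific to the cutoff model. The Fock potential of Ref. [4] is dominated by momentum transfers of the order of the Fermi momentum, which lie beyond the cutoff, and we make no claim about it.

Squeezing below the vacuum level is an effect of order $\varepsilon/N$. It is likewise not resolved, in agreement with Ref. [13].

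## IV. Closure in terms of photon correlators

### A. Failure at every finite order

*For every $n$ there are two initial states with the same electronic state and the same photon correlators up to order $n$, whose later electron densities have a Fourier component differing by at least $1/2-o(1)$ as $N\to\infty$.*

Any theory whose input is limited to those correlators therefore errs by at least $1/4-o(1)$ on one of the two states. The theory of Ref. [4] corresponds to $n=2$.

To prove this, take one uniform mode $u=\lambda e$ and a wavevector $k$ with $k\cdot e\neq0$. Let $\varepsilon=N^{-1/3}$. Fill $N$ orbitals proportional to $e^{il\cdot x}+e^{i(l+k)\cdot x}$, using disjoint pairs of plane waves with $\varepsilon|l|$ bounded.

Put $o(t;\alpha)=\operatorname{tr}[e^{ik\cdot x}\gamma(t;\alpha)]$, so that $o(0;\alpha)=1/2$. Energy conservation bounds $\partial_to(t;0)$ uniformly in $N$. Hence $|o(t;0)|\ge1/4$ at some small fixed $t>0$.

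The canonical momentum $\operatorname{tr}(p\gamma)$ is conserved, so the field equation in Eq. (6) is linear. For real $\alpha$ it gives

$$
A(t;\alpha)-A(t;0)=2\lambda\alpha e\cos\varpi t,\qquad \varpi^2=\omega(\omega+2\lambda^2).
$$

A uniform change of $A$ only translates $\gamma$. Therefore

$$
o(t;\alpha)=e^{-i\kappa\alpha}o(t;0),\qquad \kappa=2\lambda(k\cdot e)\frac{\sin\varpi t}{\varpi}\ne0. \tag{9}
$$

Now mix the coherent states $\alpha_j=j\pi/\kappa$, $0\le j\le n+1$, with weights $2^{-n}\binom{n+1}{j}$. Use the even $j$ for one state and the odd $j$ for the other. Since $\sum_j(-1)^j\binom{n+1}{j}j^d=0$ for $d\le n$, their correlators agree up to order $n$. By Eqs. (8) and (9), their density components approach $+o(t;0)$ and $-o(t;0)$.

### B. High-frequency limit

A photon distribution does close the theory under suitable conditions. Consider an idealized cavity with $N_b$ frequency bands that share the same mode functions,

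$$
u_{bm}=u_m,\qquad \omega_{bm}=b\Omega+\nu_m,\qquad b=1,\dots,N_b .
$$

Define the photon matrix $\Gamma_{mn}(t;\alpha)=\sum_ba_{bm}\bar a_{bn}$. We compare Eq. (6) with the closed system

$$
i\varepsilon\,\partial_t\gamma'=\big[\tfrac12p^2+V*\rho'+U_{\Gamma'},\gamma'\big],\qquad
i\partial_t\Gamma'=[\nu+G',\Gamma'], \tag{10}
$$

where $\nu=\operatorname{diag}(\nu_m)$ and

$$
U_\Gamma=\sum_{mn}u_m\cdot u_n\,\Gamma_{mn},\qquad G'_{mn}=\operatorname{tr}(u_m\cdot u_n\,\gamma').
$$

The term $U_\Gamma$ is the ponderomotive potential and $G'$ describes refraction. Equation (10) has the form of the correlator equations in Appendix A of Ref. [4], with zero mean field and no Fock term. In Appendix B we prove the following.

*Let $\gamma'(0)=\gamma_0$ and $\Gamma'(0)=\Gamma_0\ge0$. For $|\alpha|\le R$, $t\le\tau$ and large $\Omega$,*

$$
\big|\operatorname{tr}\,e^{ik\cdot x}e^{i\xi\cdot p}[\gamma(t;\alpha)-\gamma'(t)]\big|+\|\Gamma(t;\alpha)-\Gamma'(t)\|
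\le\frac{C'}{\Omega}+C\,\|\Gamma(0;\alpha)-\Gamma_0\|. \tag{11}
$$

*Both constants are independent of $\Omega$, $\varepsilon$ and $N$. The constant $C$ depends on $\|\Gamma_0\|$, but not on $N_b$ or $R$.*

Choosing $\Gamma_0=\Gamma(0;\alpha)$ shows that the photon kinetic equation holds in each individual shot. Choosing $\Gamma_0=\mathbb E\Gamma(0;\alpha)$ gives the usual closure for the averages. Its error is then governed by the shot-to-shot fluctuations of $\Gamma$.

## V. Applications

### A. Broadband thermal light

Let the bands be independent and thermal, each with Husimi covariance $\Gamma_0/N_b$. Wick's theorem gives, in the Hilbert-Schmidt norm,

$$
\mathbb E\|\Gamma(0;\alpha)-\Gamma_0\|^2=\frac{(\operatorname{tr}\Gamma_0)^2}{N_b}.
$$

We apply Eq. (8) at fixed $\Omega$, then Eq. (11), and finally let $R\to\infty$. For $\hat O=e^{ik\cdot x_1}e^{i\xi\cdot p_1}$ this yields

$$
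\limsup_{\Omega\to\infty}\limsup_{N\to\infty}\big|\langle\hat O(t)\rangle-\operatorname{tr}[e^{ik\cdot x}e^{i\xi\cdot p}\gamma'(t)]\big|\le\frac{C\operatorname{tr}\Gamma_0}{\sqrt{N_b}}. \tag{12}
$$

This derives the closed photon-electron kinetic equations from Eq. (1), for incoherent light and with coupling of order one in both directions.

### B. Ponderomotive heating by bunched light

The fluctuation term in Eq. (11) cannot be removed. Take a single standing wave $u$ acting on a uniform Fermi sea. In Eq. (10) the intensity $\Gamma'=I$ is then constant.

The Heisenberg operator $X=e^{i\xi\cdot p}$ obeys $\dot X=iwX$ and $\ddot X=i\dot wX-w^2X$. Here $w=[U(x)-U(x+\varepsilon\xi)]/\varepsilon$, and $U$ is the total potential, which initially equals $Iu^2$ up to a constant. In a translation-invariant state the terms linear in $w$ have zero mean. Averaging over shots gives

$$
\mathbb E\operatorname{tr}[e^{i\xi\cdot p}\gamma'(t)]=\operatorname{tr}(e^{i\xi\cdot p}\gamma_0)\Big[1-\tfrac12\,g^{(2)}(\mathbb EI)^2\sigma^2t^2\Big]+O(t^3). \tag{13}
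$$

Here $\sigma^2$ is the spatial mean of $[u^2(x)-u^2(x+\varepsilon\xi)]^2/\varepsilon^2$, and $g^{(2)}=\mathbb EI^2/(\mathbb EI)^2$. The remainder is uniform in $\varepsilon$, because $\operatorname{tr}(\gamma_0\dddot X)$ is bounded by a polynomial in $I$.

The closure for the averages gives Eq. (13) with $g^{(2)}$ replaced by $1$. This is correct for bright coherent and Fock states. It underestimates the initial momentum spreading by a factor of $2$ for thermal light and $3$ for bright squeezed vacuum. The same dependence on bunching is familiar from two-photon absorption [16].

## VI. Conclusion

We have obtained a quantum kinetic theory of electrons and photons that holds for arbitrary states of light, with an error that is optimal for light of bounded amplitude. The fluctuations enter through an ensemble of self-consistent Wigner equations. They cannot in general be reduced to finitely many photon correlators. At high frequency a photon distribution suffices in each shot, and it suffices for the averages when the photon matrix fluctuates little.

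The results have definite limits. They concern a fixed cutoff and finite times, and the constants grow with both. The high-frequency closure was proved for bands with common mode functions, with $N\to\infty$ taken first. Short-range exchange and collisional Compton relaxation are not described. Including them with a controlled error remains open.

## Appendix A: Derivation of the error bound

Constants $C$ may change from line to line. We write $K$ for any factor $e^{C(R+\varepsilon R^2)}$, which absorbs powers of $R$. By linearity and concavity of the square root, we may take the light in a pure state $|\chi\rangle$. We set $\chi(\alpha)=\langle\alpha|\chi\rangle$. We work on the full $N$-electron tensor space, so that operators may act on individual electrons.

### 1. Comparison equations

For a function $\Phi(\alpha)$ with values in the electron space, define

$$
T\Phi=\int\Phi(\alpha)\otimes|\alpha\rangle\,d\nu .
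$$

Then $TT^\dagger=1$, and the initial state is $T(\chi\psi)$. The projector $T^\dagger T$ has kernel $\langle\alpha'|\alpha\rangle$, of modulus $e^{-N|\alpha-\alpha'|^2/2\varepsilon}$. By the Schur test,

$$
\text{the kernel }\;|\alpha-\alpha'|^d\,|\langle\alpha'|\alpha\rangle|\;\text{ has norm at most }C(\varepsilon/N)^{d/2},\quad d=0,1,2. \tag{A1}
$$

A hat now denotes the exact Heisenberg evolution. The same symbol without a hat denotes, for each $\alpha$, the one-electron Heisenberg evolution generated by Eq. (6), or the classical amplitude. We define

$$
D[X]=\hat X(t)T-TX(t),\qquad D[XX']=\hat XD[X']+D[X]X'. \tag{A2}
$$

Write $e_k=e^{ik\cdot x_j}$, suppressing the electron index. For a one-electron operator $f$, put

$$
Z[f]=\frac1N\sum_l\big(f_l(t)-\operatorname{tr}[\gamma_0f(t)]\big),\qquad
S[f]=\frac1N\sum_lD[f_l]+TZ[f].
$$

Both evolutions satisfy $\dot e_k=i(k\cdot v-\varepsilon k^2/2)e_k$. Both also satisfy

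$$
\dot v=E-B\times v-\tfrac{i\varepsilon}2\nabla\times B+\text{Coulomb force},
$$

with $B=\nabla\times A$ and $E=i\sum_m\omega_mu_m(a_m-\bar a_m)$. Subtracting the two sets of equations gives

$$
\partial_tD[e_k]=i(k\cdot\hat v-\varepsilon k^2/2)D[e_k]+ik\cdot D[v]\,e_k, \tag{A3}
$$

$$
\partial_tD[v]=-\hat B\times D[v]-D[B]\times v+D\big[E-\tfrac{i\varepsilon}{2}\nabla\times B\big]
-\sum_kikV_k\big(\hat e_kS[e_{-k}]+D[e_k]\rho_k\big), \tag{A4}
$$

$$
\partial_tD[a_m]=-i\omega_mD[a_m]+iS[u_m\cdot v]. \tag{A5}
$$

The equation for $D[\bar a_m]$ is Eq. (A5) with $i\to-i$. The self-force included in Eq. (A4) vanishes because $V$ is even.

Each field is a finite sum of terms $e_k\zeta$, where $\zeta$ is $a_m$ or $\bar a_m$. We always expand

$$
D[e_k\zeta]=\hat e_kD[\zeta]+D[e_k]\zeta,\qquad D[e_kv]=\hat e_kD[v]+D[e_k]v .
$$

With this ordering, the only unbounded exact operators multiplying a $D$ are the first terms of Eqs. (A3) and (A4). Both are anti-Hermitian, the second on the space of three-component vectors.

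At $t=0$ we have $D[e_k]=D[a_m]=0$ and $D[v]=-\sum_mu_mD[\bar a_m]$. The operator $T^\dagger D[\bar a_m]$ has kernel $(\bar\alpha_m'-\bar\alpha_m)\langle\alpha'|\alpha\rangle$. By Eq. (A1), $\|D[\bar a_m]\|\le CN^{-1/2}$ at $t=0$.

Finally, Duhamel's formula gives

$$
D[e^{i\xi\cdot p}]=i\int_0^1e^{i(1-\sigma)\xi\cdot\hat p}\;\xi\cdot\big(D[v]+D[A]\big)\,e^{i\sigma\xi\cdot p}\,d\sigma. \tag{A6}
$$

### 2. Products of one-electron operators

Let $|\alpha|\le R$. A *word* $Y$ is a product of unhatted factors, each taken at some time in $[0,\tau]$ and acting on some electron. The allowed factors are:

- $e_k$, a component of $v$, or $e^{i\xi\cdot p}$, with $|k|,|\xi|\le\Lambda$;
- the bounded numbers $\rho_k$, $a_m/R$ and $\bar a_m/R$.

We allow at most $2r$ factors $e^{i\xi\cdot p}$. The sequence of times, starting from $0$, must have total variation at most $4\tau$. Let $n$ be the length of the word and $s$ its number of velocity factors. Put

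$$
\mu_n=R+(n+1)(1+\varepsilon R).
$$

**Growth of a word.** For a word acting on one electron, we claim that

$$
\|Y\varphi\|\le C^n\|(\mu_n+|p|)^s\varphi\|. \tag{A7}
$$

Write $\mu=\mu_n$ and define

$$
|\varphi|_{s,t}=\max_{d\le s}\mu^{-d}\|v(t)^{\otimes d}\varphi\|,
$$

where the norm includes the sum over tensor indices. A velocity factor satisfies $|v_a(t)\varphi|_{s-1,t}\le\mu|\varphi|_{s,t}$. Since $v\,e_k=e_k(v+\varepsilon k)$ and $\mu\ge s$, a factor $e_k(t)$ increases the norm by at most $(1+\Lambda/\mu)^s\le C$.

The Fourier coefficients of $A=p-v$ are $O(R)$, and $R\le\mu$. Replacing $v$ by $p$ one factor at a time therefore changes the norm by at most $C^s$, in either direction. A factor $e^{i\xi\cdot p}$ is an isometry for the norm built from $p$, so it costs at most $C^s$.

It remains to change the time $t$. Differentiate $v(t)^{\otimes d}\varphi$ and move all fields to the left.

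- The forces that contain no velocity contribute at most $CRd\,\mu^{d-1}|\varphi|_{s,t}$.
- The magnetic force rotates one tensor index at a time, which leaves the norm unchanged.
- The commutators produced by moving $B$ contribute at most $CRd\,[(\mu+\varepsilon\Lambda)^d-\mu^d]\,|\varphi|_{s,t}\le C\varepsilon Rd^2\mu^{d-1}|\varphi|_{s,t}$.

Since $\mu\ge R(1+\varepsilon s)$, we obtain $|\varphi|_{s,t}\le e^{Cs|t-t'|}|\varphi|_{s,t'}$. Applying these bounds along the word proves Eq. (A7).

By Eq. (3), $\operatorname{tr}[\gamma_0(\mu_n+|p|)^{2s}]\le(C\mu_n)^{2s}$. A general word is a tensor product of one-electron words, so Hölder's inequality gives, for a suitable $C_1\geq 1$,

$$
\|Y\psi\|\le \operatorname{wt}(Y)\equiv C_1^n\mu_n^s. \tag{A8}
$$

Adding at most two factors to a word multiplies its weight by at most $C$, or by $C\mu_n$ if one of them is a velocity. Replacing $\mu_n$ by $\mu_{n'}$, with $n'\ge n$, costs at most $e^{n'}$.

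**Decorrelation.** Let $Y,Y'$ have length at most $n$, possibly with different values of $\alpha$. Suppose that together they act on $d$ electrons, through one-electron words $Y_j,Y_j'$, with numerical factors absorbed. Then

$$
\Big|\langle Y'\psi,Y\psi\rangle-\prod_j\operatorname{tr}(\gamma_0Y_j'^\dagger Y_j)\Big|\le\frac{C^n}N\operatorname{wt}(Y')\operatorname{wt}(Y). \tag{A9}
$$

For a Slater determinant, the matrix element is $(N-d)!/N!$ times a signed sum over permutations of the $d$ electrons. Each cycle contributes the trace of a product of operators $(Y_j'P)^\dagger(Y_jP)$.

Let $s$ now be the total number of velocities, and let $s_j$ be the number in a given one-electron word. Apply the Schatten-Hölder inequality with exponents $2s/s_j\ge2$. By Eq. (A7), Jensen's inequality and $\operatorname{rank}P=N$, each cycle is bounded by $N$ times the product of its factors $C^{n_j}\mu_{2n}^{s_j}$. Here $n_j$ is the length of the one-electron word.

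The sum of $N^{\#\text{cycles}}$ over all permutations is $N(N+1)\cdots(N+d-1)$, and the identity permutation supplies the product in Eq. (A9). The relative error is thus at most

$$
\prod_{j=0}^{d-1}\frac{N+j}{N-j}-1\le\frac{C^d}{N}.
$$

For $d\le N/2$ this follows because the product is at most $e^{2d^2/N}$. For larger $d$ the product is at most $(2e)^d$.

For $f=e_{-k}$ or $f=u_m\cdot v$, we deduce

$$
\|Z[f]Y\psi\|\le\frac{C^nR}{\sqrt N}\operatorname{wt}(Y),\qquad
|\langle Y'\psi,Z[f]Y\psi\rangle|\le\frac{C^nR}{N}\operatorname{wt}(Y')\operatorname{wt}(Y). \tag{A10}
$$

Indeed, at most $2n$ terms of $Z$ act on electrons that occur in the words, and these are bounded by Eq. (A8). For any other electron, the product in Eq. (A9) contains a vanishing trace. This proves the second bound. For the first, expand the square. The $O(N)$ diagonal terms are bounded by Eq. (A8), and each off-diagonal term is $O(1/N)$ by Eq. (A9).

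### 3. An integral inequality

Suppose that nonnegative functions $x_n,y_n,f_n$ on $[0,\tau]$, $n\ge1$, grow at most geometrically in $n$ and satisfy

$$
\begin{aligned}
x_n&\le C^n\delta+C\int_0^ty_{n+2},\\
y_n&\le C^n\delta+C\int_0^t\big(R\mu_nx_{n+2}+Ry_{n+2}+\mu_nf_{n+2}\big),\\
f_n&\le C^n\delta+C\int_0^t\big(\mu_nx_{n+2}+y_{n+2}+f_{n+2}\big).
\end{aligned} \tag{A11}
$$

Then $x_n+y_n+f_n\le C^nK\delta$, independently of the constants in the assumed geometric bound.

To see this, put

$$
\lambda_n=(R\mu_n)^{1/2}+\mu_n^{2/3},\qquad d_n=\lambda_nx_n+y_n+\frac{\mu_n}{\lambda_n}f_n .
$$

Since $R\le\lambda_n\le2\mu_n$, $R\mu_n\le\lambda_n^2$ and $\mu_n^2\le\lambda_n^3$, we have

$$
d_n\le C^nR\delta+C\lambda_n\int_0^td_{n+2}.
$$

The $l$th term of the iteration is at most $C^{n+2l}R\delta\,(C\tau\lambda_{n+2l})^l/l!$.

For every $\eta>0$, Young's inequality gives $\lambda_n\le\eta n+C_\eta(R+\varepsilon R^2)$. Hence

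$$
\frac{\lambda_{n+2l}^l}{l!}\le\eta^le^{\lambda_{n+2l}/\eta}\le\eta^le^{n+2l}K .
$$

For small fixed $\eta$ the series is geometric and gives the claim. The remainder of the iteration tends to zero by the same estimate, since $\eta$ can be arbitrarily small.

### 4. Norm estimates

Let $\theta(\alpha)\in[0,1]$ be a 1-Lipschitz function equal to $1$ for $|\alpha|\le R-1$ and to $0$ for $|\alpha|\ge R$.

Call a word *ordered at time $t$* if its times lie in $[t,\tau]$ and do not increase from right to left, and if it has at most $r$ factors $e^{i\xi\cdot p}$. Such a word is also ordered at all earlier times. It remains ordered when a factor $e_k$, $v$ or a number, taken at time $t$, is added on the left.

We put $\Phi=\theta\chi Y\psi$. By Eq. (A7), $T\Phi$ is a Schwartz function of the electron and field coordinates. The elliptic operator $\hat H$ generates an evolution that preserves this space, so Eqs. (A3)–(A6) may be applied to $\Phi$.

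Let $x_n(t)$, $y_n(t)$ and $f_n(t)$ be the suprema of $\|D[X]\Phi\|/\operatorname{wt}(Y)$ for $X=e_k$, $v$ and $\zeta$, respectively. The suprema run over all indices, all times $t'\le t$, and all words of length at most $n$ ordered at $t'$.

These functions grow at most geometrically in $n$. This follows from Eq. (A8) and the conservation of $\hat H$, which bounds $\hat v(t)$ and $\hat a(t)$ on $T\Phi$ with constants that may depend on $N$.

The two anti-Hermitian terms do not change the norms. In every other term, the left factor has norm at most one and the right factors extend the word. An amplitude costs a factor $R$ and a velocity costs $\mu_n$. The initial values and the terms containing $Z$ are bounded by Eqs. (A1) and (A10). We obtain Eq. (A11) with $\delta=RN^{-1/2}$, so that

$$
\|D[X]\Phi\|\le C^nKN^{-1/2}\operatorname{wt}(Y). \tag{A12}
$$

By Eqs. (A2) and (A6), this bound extends to the fields and to $e^{i\xi\cdot p}$.

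The same argument compares two solutions of Eq. (6) with $|\alpha|,|\alpha'|\le R$. Replace $T$ by $1$, and replace the hatted operators by those of the solution $\alpha'$. Equations (A3)–(A6) remain valid, with $S[f]$ now equal to the number $\langle\psi,D[f_1]\psi\rangle$.

This number is at most $x_n$ for $f=e_{-k}$, and at most $C(y_n+\mu_nx_n)$ for $f=u_m\cdot v$. By Eq. (A8), Eq. (A11) then holds with $\delta=|\alpha-\alpha'|$. For every allowed factor $X$ such that $XY$ is ordered, it follows that

$$
\|[X(\alpha')-X(\alpha)]\,Y(\alpha)\psi\|\le C^nK|\alpha-\alpha'|\operatorname{wt}(Y). \tag{A13}
$$

### 5. Matrix elements

Let $\Phi'=\theta\chi Y'\psi$, where $Y'$ is also ordered and of length at most $n$. We show that matrix elements gain a further factor $N^{-1/2}$:

$$
|\langle T\Phi',D[X]\Phi\rangle|\le\frac{C^nK}{N}\operatorname{wt}(Y')\operatorname{wt}(Y). \tag{A14}
$$

Redefine $x_n,y_n,f_n$ as the suprema of these matrix elements, divided by the two weights. They grow at most geometrically by Eq. (A12). We verify Eq. (A11) with $\delta=K/N$. Factors $\operatorname{wt}(Y')\operatorname{wt}(Y)$ are left implicit.

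**Left factors.** For any vector $\Xi$,

$$
\langle T\Phi',\hat X\Xi\rangle=\langle TX^\dagger\Phi',\Xi\rangle+\langle D[X^\dagger]\Phi',\Xi\rangle. \tag{A15}
$$

We use this for $\hat X=\hat e_k$ and $\hat X=\hat B$. The vector $\Xi$ then contains a factor $D$ or $Z$. The last term is a product of two quantities of order $N^{-1/2}$, and is at most $C^nK/N$. The first term extends the left word. For $\hat B$ it gives the contribution $Ry_{n+2}$ in Eq. (A11).

**The first term of Eq. (A3).** Fix $t$ and set $\Phi'_{t'}=e_k(t')e_{-k}(t)\Phi'$ for $t'\le t$, so that $\Phi'_t=\Phi'$. Then

$$
\frac{d}{dt'}\langle T\Phi'_{t'},D[e_k]\Phi\rangle
=i\langle k\cdot D[v]\Phi'_{t'},D[e_k]\Phi\rangle+i\langle T\Phi'_{t'},k\cdot D[v]\,e_k\Phi\rangle .
$$

The first term is at most $C^nK/N$, and the second is at most $Cy_{n+2}$. The matrix element vanishes at $t'=0$.

**The terms containing $Z$.** Write $\langle T\Phi',TZ\Phi\rangle$ as a double integral with kernel $\langle\alpha'|\alpha\rangle$. The second bound in Eq. (A10), together with Eq. (A1) for $d=0$, shows that it is at most $C^nR/N$.

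**Initial values.** At $t=0$ the functions $u_m(x)$ commute with $T$ and can be absorbed into $Y'$. It therefore suffices to bound

$$
\langle T\Phi',D[\bar a_m]\Phi\rangle=\iint\bar\chi(\alpha')\,\langle\alpha'|\alpha\rangle\,(\bar\alpha_m'-\bar\alpha_m)\,F(\alpha',\alpha)\,\chi(\alpha)\,d\nu\,d\nu', \tag{A16}
$$

where $F(\alpha',\alpha)=\theta(\alpha')\theta(\alpha)\langle Y'(\alpha')\psi,Y(\alpha)\psi\rangle$.

The function $\bar\alpha_m\chi(\alpha)=\langle\alpha|\hat a_m^\dagger|\chi\rangle$ is reproduced by the kernel, as is $\chi$ itself. Hence

$$
\int\langle\alpha'|\alpha\rangle(\bar\alpha'_m-\bar\alpha_m)\chi(\alpha)\,d\nu=0,
$$

and we may subtract $F(\alpha',\alpha')$ from $F$ in Eq. (A16).

When both amplitudes lie in the ball of radius $R$, expand $Y(\alpha)-Y(\alpha')$ telescopically, keeping the factors at $\alpha'$ on the left. Move those factors onto $Y'(\alpha')\psi$. The resulting word has total time variation at most $4\tau$, so Eq. (A8) applies to it. Equation (A13) bounds the other side of the inner product. Since $\theta$ is Lipschitz and vanishes outside the ball, we find for all $\alpha,\alpha'$

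$$
|F(\alpha',\alpha)-F(\alpha',\alpha')|\le C^nK|\alpha-\alpha'|.
$$

Equation (A1) with $d=2$ now bounds Eq. (A16) by $C^nK\varepsilon/N$. No regularity of $\chi$ has been used, which is why the state of light can be arbitrary.

All remaining terms are treated as in Sec. A4. This establishes Eq. (A11), and hence Eq. (A14). By Eqs. (A6) and (A15), the bound also holds for $X=e^{i\xi\cdot p}$.

### 6. Completion of the proof

Take $\Phi=\theta\chi\psi$. Expand $D[O]$ with Eq. (A2), and move the exact factors to the left one at a time with Eq. (A15). The interior factors of Eq. (4) are unitary, so Eqs. (A12) and (A14) give

$$
|\langle T\Phi,\hat O(t)T\Phi\rangle-\langle T\Phi,TO(t)\Phi\rangle|\le K/N .
$$

We next remove the cutoff $\theta$. Conservation of $\hat H$ gives

$$
\|\hat\zeta(t)T(\varphi\psi)\|\le C\|(1+|\alpha|)\varphi\|
$$

for any scalar function $\varphi(\alpha)$, with $C$ independent of $N$. Thus replacing $T\Phi$ by the true state $T(\chi\psi)$ changes the first expectation by at most $C\delta_R$.

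Since $T^\dagger T\chi=\chi$, we have $\|(1-T^\dagger T)\Phi\|\le\|(1-\theta)\chi\|\le\delta_R/R^2$. Also $\|O(t)\Phi\|\le CR^2$. The second expectation therefore equals $\langle\Phi,O(t)\Phi\rangle$ up to $C\delta_R$.

Finally, Eq. (A9) gives $\langle\Phi,O(t)\Phi\rangle=\mathbb E(\theta^2o)+O(R^2/N)$. Because $|o|\le C(1+|\alpha|)^2$, we have $|\mathbb E(\theta^2o)-\mathbb Eo|\le C\delta_R$. This proves Eq. (8).

## Appendix B: High-frequency limit

We first compare Eq. (6) with Eq. (10) for $\Gamma'(0)=\Gamma(0;\alpha)$. Write $a_{bm}=e^{-ib\Omega t}\beta_{bm}$. Let $\beta'_b$ solve $i\dot\beta'_b=(\nu+G')\beta_b'$ with the same initial values, so that $\Gamma'=\sum_b\beta_b'\beta_b'^\dagger$.

For large $\Omega$, all frequencies lie between $\Omega/2$ and $2N_b\Omega$. Energy conservation then gives $|\beta|\le C'$, where $C'$ denotes constants independent of $\Omega$, $\varepsilon$ and $N$. Thus $A$ and its spatial derivatives are bounded.

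The canonical momentum obeys

$$
\dot p=(\nabla A)\cdot p-\nabla\big(A^2/2+V*\rho\big).
$$

The time derivative of $p_ap_b$ is therefore of second order in $p$, with bounded coefficients. By Gronwall's inequality, the norms $\|(1+p(t)^2)\varphi\|$ and $\|(1+p(0)^2)\varphi\|$ are uniformly equivalent. The same holds for the primed evolution. In particular, the currents and $\dot\beta$ are bounded.

Define $\|X\|_*=\|X(1+p(0)^2)^{-1}\|$. By the equivalence just shown, right multiplication by $e_k'(t)$ or $e^{i\xi\cdot p'(t)}$ is bounded in this norm. Separating the resonant terms gives

$$
\begin{aligned}
\dot p&=-\nabla(U_\Gamma+V*\rho)+\text{osc.},\\
i\dot\beta_b&=(\nu+G)\beta_b+\text{osc.},\\
\partial_t(e_{-k}e_k')&=-i\,e_{-k}\,k\cdot(p-p')\,e_k'+\text{osc.}
\end{aligned} \tag{B1}
$$

Each term marked "osc." is a finite sum of expressions $e^{il\Omega t}F(t)$ with integer $l\neq0$. Every $F$ is at most linear in the momenta and contains no factor $\Omega$. Its derivative is at most quadratic in the momenta, so $\|F\|_*+\|\dot F\|_*\le C'$. In the second line $F$ is a number, bounded together with its derivative by Eq. (3). Integration by parts shows that the time integrals of these terms are at most $C'/\Omega$.

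Now put

$$
\Delta=\|p-p'\|_*+\sum_{|k|\le2\Lambda}\|e_k-e_k'\|_*+|\beta-\beta'|.
$$

By Eq. (3), $|\rho_k-\rho_k'|\le C\|e_{-k}-e'_{-k}\|_*$, and this also controls $G-G'$. Equation (B1) gives

$$
\Delta(t)\le\frac{C'}{\Omega}+C'\int_0^t\Delta ,
$$

and hence $\Delta\le C'/\Omega$. Duhamel's formula transfers this bound to $e^{i\xi\cdot p}$. This gives the first term in Eq. (11).

It remains to compare two solutions of Eq. (10) with the same $\gamma_0$. Let the primed one start from $\Gamma_0$, and let the unprimed one start from $\Gamma(0;\alpha)$. The last line of Eq. (B1) now holds without oscillating terms. Writing $U_k$ for the Fourier coefficients of the total potential, we also have

$$
\dot p-\dot p'=-\sum_kik\big[(U_k-U_k')e_k+U_k'(e_k-e_k')\big],
$$

$$
i\partial_t(\Gamma-\Gamma')=[\nu+G,\Gamma-\Gamma']+[G-G',\Gamma'].
$$

The norm $\|\Gamma'\|=\|\Gamma_0\|$ is conserved, and $N_b$ does not appear in these equations. We apply Gronwall's inequality, in the ordinary operator norm, to

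$$
\|p-p'\|+\sum_{|k|\le2\Lambda}\|e_k-e_k'\|+\|\Gamma-\Gamma'\|.
$$

This sum is at most $C\|\Gamma(0;\alpha)-\Gamma_0\|$, with $C$ independent of $N_b$, $R$ and $\varepsilon$. A last use of Duhamel's formula completes the proof of Eq. (11).
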